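\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}

\title{Graph-constrained group testing without exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph-constrained group testing asks how to locate $d$ failed links among the $m$ links of a network when each test must be a connected subgraph. Spang and Wootters showed that on an edge expander, the large components of $O(d^2\log(m/d))$ random subgraphs suffice. Their proof explores a component edge by edge and analyzes the resulting random walk.

We give a short proof with no exploration and no random walk. We show that lowering the sampling probability to the reciprocal of the expansion makes every small component more likely by a fixed factor, and then we use the fact that probabilities sum to at most one. The argument is self-contained and improves the bounds.
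\end{abstract}

\section{Introduction}

Imagine that up to $d$ of the $m$ links in a network have gone down. You may route a probe over any connected set of links, and you learn only whether it got through. All routes must be chosen in advance. How many probes do you need to name the broken links?

If a probe could use an arbitrary set of links, this would be combinatorial group testing, where $O(d^2\log(m/d))$ random tests are enough~\cite{DH}. Spang and Wootters~\cite{SW} proved that essentially the same number works for connected tests, as long as small vertex sets have edge expansion a little above $d/2$. Their tests are the large components of random subgraphs.

\paragraph{Our question.}
The difficulty in their theorem is to show that a given surviving edge is likely to lie in a large component, even after the failed links are removed. They reveal the component one edge at a time, bound the number of unexplored boundary edges by a random walk, and reduce that walk to the gambler's ruin problem by a discretization and a coupling. We ask whether the same conclusion can be read directly from the distribution of the component.

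\paragraph{Our contributions.}
It can, and the proof takes about half a page.
\begin{itemize}
\item \textbf{Large components from one comparison.}
Theorem~\ref{thm:large} bounds the probability that an edge lies in a small component. Its proof uses only that a tree on $k$ vertices has $k-1$ edges and that $1+x\le\exp(x)$. It implies the giant component theorem of~\cite{SW} with a better constant.

\item \textbf{The group testing theorem.}
A union bound then gives the main theorem of~\cite{SW}, under the same expansion hypothesis and for the same algorithm (Theorem~\ref{thm:main}). The number of rounds we obtain is optimal for that algorithm up to an absolute constant. A different sampling probability also reduces the factor $\exp(1/\delta)$ in their bound to $1+1/\delta$, where $\delta$ measures the slack in the expansion.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:results} states the main theorem and explains the idea. Section~\ref{sec:proofs} contains the whole proof of that theorem.

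\section{Setup and Preliminaries}\label{sec:prelim}

\paragraph{Graph-theoretic preliminaries.}
Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. For $A\subseteq V$, write $\partial A$ for the set of edges with exactly one endpoint in $A$. The random subgraph $G(p)$ \emph{keeps} each edge independently with probability $p$ and \emph{deletes} it otherwise. The size of a component is its number of vertices.

\begin{definition}
$G$ is a \emph{$(\beta,\alpha)$-edge expander} if $|\partial A|\ge\alpha|A|$ whenever $|A|\le\beta n$.
\end{definition}

We always assume $\beta n\ge1$, since the condition is empty otherwise.

\paragraph{Group testing preliminaries.}
A \emph{test} is a set $T\subseteq E$, and it reports whether it contains a failed edge. We allow only tests that form connected subgraphs. A test $T$ \emph{separates} an edge $e$ from a set $B\subseteq E\setminus\{e\}$ if $e\in T$ and $T\cap B=\emptyset$.

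\begin{definition}
A collection $\cT$ of tests is \emph{$d$-disjunct} if, for every edge $e$ and every $B\subseteq E\setminus\{e\}$ with $|B|\le d$, some test in $\cT$ separates $e$ from $B$.
\end{definition}

Such a collection identifies any $d$ or fewer failures: the working edges are exactly those that appear in a test reporting no failure.

\section{Related Work}\label{sec:related}

\paragraph{Graph-constrained group testing.}
Harvey et al.~\cite{HPWYC} built connected tests from edge-disjoint spanning trees, and Cheraghchi et al.~\cite{CKMS} built them from random walks. The algorithm and theorem studied here are due to Spang and Wootters~\cite{SW}, as is the plan of conditioning on the deletion of the failed edges and then taking a union bound. Our references to their paper are to its arXiv version.

\paragraph{Large components by exploration.}
Exploration is the standard way to turn edge expansion into a large component. Benjamini and Schramm~\cite{BS} used it to bound the percolation threshold of an infinite graph with Cheeger constant $h$ by $1/(1+h)$. It appears for finite graphs in~\cite{BBLR,KS}, and the proof in~\cite{SW} is modeled on~\cite{KS}.

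The random walk estimate of~\cite{SW} can be shortened with an exponential supermartingale, the tool used in the recent exploration argument of Christoph, Morawski and Wigderson~\cite{CMW}. That route still has to define an adaptive process, check that it produces the right component from independent coin flips, and control the walk up to a random stopping time. Our proof has none of these steps.

\paragraph{Comparing two sampling probabilities.}
The ingredients of our argument have precedents. Evaluating the same sum over components at two parameters is the idea behind the duality between supercritical and subcritical random graphs, which goes back to Erd\H{o}s and R\'enyi~\cite{ER}; see~\cite[Lecture~3]{Kri}. It also underlies the study of lattice animals by their surface-to-volume ratio~\cite{Ham,GP}. The inequality~\eqref{eq:inside} below is a form of a known fact: the probability that a $k$-vertex graph stays connected, divided by $p^{k-1}$, is nonincreasing in $p$. This can be read off the $H$-form of the reliability polynomial~\cite{BC}. We prove it directly by thinning, a device used for other robustness questions in~\cite{CHS}.

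What we add is the observation that, for a fixed \emph{vertex set}, this inequality cancels exactly against edge expansion. We have not found that argument in the literature.

\section{Our Results}\label{sec:results}

\subsection{Main result}

Here is the algorithm of~\cite{SW}, with its sampling probability displayed as a parameter. Spang and Wootters take $p=1/(\delta d)$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsc{Make-Tests}$(G,p,\beta,\tau)$. In each of $\tau$ independent rounds, sample $G(p)$ and add to $\cT$ the edge set of every component of size at least $\beta n$. Return $\cT$.
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
Let $d\ge1$ be an integer and let $\delta\ge2/d$. Let $G$ be a $(\beta,\alpha)$-edge expander with $\beta\le1/2$ and
\begin{equation}\label{eq:hyp}
\alpha\ge d\left(\tfrac12+\delta(1+\delta)\right).
\end{equation}
Run \textsc{Make-Tests} with either of the following choices:
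\begin{enumerate}
\item[(a)] $p=\dfrac1{\delta d}$ \ and \ $\tau\ge30\,\delta(1-p)^{-d}\,d^2\ln(m/d)$;
\item[(b)] $p=\dfrac4{d+4}$ \ and \ $\tau\ge1300\,(1+1/\delta)\,d^2\ln(m/d)$.
\end{enumerate}
Then $|\cT|\le\tau/\beta$, and $\cT$ is $d$-disjunct with probability at least $1-m^{-d}$.
\end{theorem}

Part~(a) is the main theorem of~\cite{SW} with its constant made explicit. Indeed, $p\le1/2$ gives $(1-p)^{-d}\le4^{1/\delta}$, so $\tau=\lceil Cd^2\ln(m/d)\rceil$ rounds suffice with $C=30\,\delta\,4^{1/\delta}$. Since $1+1/\delta\le\exp(1/\delta)$, part~(b) achieves their bound of $O(\exp(1/\delta)\,d^2\log(m/d)/\beta)$ tests with an absolute constant, for every $\delta\ge2/d$.

The statement in~\cite{SW} has $\tau=Cd^2\log(m/d)$ and does not show that $C$ depends on $\delta$, although the proof there does introduce such a dependence. The next proposition shows that the dependence in~(a) is the true one. It is not used in the proof of Theorem~\ref{thm:main}.

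\begin{prop}\label{prop:tight}
In the setting of Theorem~\ref{thm:main}, suppose that $\beta n\ge2$ and $p=1/(\delta d)$. If $\cT$ is $d$-disjunct with probability at least $1-m^{-cd}$, then $\tau\ge\frac c2\,\delta(1-p)^{-d}\,d^2\ln m$.
\end{prop}

\begin{proof}
Fix an edge $e=\{u,v\}$. As $|\partial\{u,v\}|\ge2\alpha>d$, we may choose a set $B$ of $d$ edges adjacent to $e$. A component containing $e$ contains every kept edge of $B$. So a round separates $e$ from $B$ with probability at most $x=p(1-p)^d\le1/2$. Hence $m^{-cd}\ge(1-x)^\tau\ge\exp(-2x\tau)$, which rearranges to the claim.
\end{proof}

\begin{remark}[The factor $\exp(1/\delta)$]
For $d^{-1/2}\le\delta\le1$ we have $\delta(1-p)^{-d}\le\exp(pd+p^2d)\le\exp(1+1/\delta)$. In this range the original choice $p=1/(\delta d)$ therefore achieves the factor $\exp(1/\delta)$ with an absolute constant. It cannot do so for all $\delta$: the ratio of $\delta(1-p)^{-d}$ to $\exp(1/\delta)$ is unbounded as $\delta\to\infty$, and also when $\delta=2/d$ and $d\to\infty$. Large complete graphs satisfy the hypotheses in both cases. This is why part~(b) changes $p$.
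\end{remark}

\subsection{Overview of approach}

We must show that the component of a kept edge is often large. A union bound over the possible small components would require counting them, and the usual count loses a logarithm of the maximum degree. We avoid counting by comparing with a sparser sample.

Write $p=(1+\eps)/\alpha$, and ask how the probability that the component is a particular small set $A$ changes when the sampling probability drops from $p$ to $1/\alpha$. It becomes harder for $A$ to be connected. But only a spanning tree has to survive, so this costs at most a factor $\exp(\eps)$ per vertex. It also becomes easier for $A$ to be cut off from the rest of the graph. There are at least $\alpha$ boundary edges per vertex, so this gains at least a factor $\exp(\eps)$ per vertex.

The two effects cancel, except that the two endpoints of our edge come already connected and cost nothing. So every small $A$ becomes at least $\exp(2\eps)$ times as likely. The new probabilities sum to at most $1$, so the old ones sum to at most $\exp(-2\eps)$. Removing $d$ failed edges merely replaces the $2$ by $2-d/\alpha$, which explains the threshold $\alpha>d/2$.

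\section{Proofs}\label{sec:proofs}

Fix an edge $e$ and a set $B\subseteq E\setminus\{e\}$. Let $\Pr_x$ be the law of $G(x)$ conditioned on keeping $e$ and deleting all of $B$. Under $\Pr_x$, every other edge is still kept independently with probability $x$. Let $K$ be the vertex set of the component containing $e$.

\begin{theorem}\label{thm:large}
Let $\alpha>0$, and suppose that $|\partial A|\ge\alpha|A|$ whenever $2\le|A|<\beta n$. If $1/\alpha\le p<1$, then
\[
\Pr\nolimits_p\bigl[\,|K|<\beta n\,\bigr]\le\exp\bigl(-(p-1/\alpha)(2\alpha-|B|)\bigr).
\]
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:large}]
The components found in one round are disjoint, so $|\cT|\le\tau/\beta$.

Both choices of $p$ satisfy $p\ge2/\alpha$. In~(a) this is because $\frac12+\delta^2\ge\delta$, so that \eqref{eq:hyp} gives $\alpha\ge2\delta d$. In~(b) it is because $\alpha\ge d/2+\delta d\ge(d+4)/2$.

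Fix $e$ and $B\subseteq E\setminus\{e\}$ with $|B|\le d$. A round separates $e$ from $B$ if it keeps $e$, deletes $B$, and has $|K|\ge\beta n$. Since $p-1/\alpha\ge p/2$ and $2\alpha-|B|\ge2\delta d$, Theorem~\ref{thm:large} shows that this happens with probability at least
\[
s=p(1-p)^d\bigl(1-\exp(-p\delta d)\bigr).
\]
There are at most $m^{d+1}$ pairs $(e,B)$. So $\cT$ fails to be $d$-disjunct with probability at most $m^{d+1}\exp(-s\tau)$, and this is at most $m^{-d}$ once $s\tau\ge3d\ln m$.

The rest is arithmetic. Every vertex has degree at least $\alpha$, so
\[
m\ge\alpha^2/2\ge(d+4)^2/8\ge\max\{2d,\,d^2/8\}.
\]
Thus $m\le8(m/d)^2\le(m/d)^5$, and it suffices to have $s\tau\ge15\,d\ln(m/d)$. In~(a) this holds because $p\delta d=1$, which gives $s\ge(1-p)^d/(2\delta d)$. In~(b) we have $p\ge4/(5d)$ and $(1-p)^d=(1+4/d)^{-d}\ge\exp(-4)\ge1/55$. Using $1-\exp(-x)\ge x/(1+x)$ for $x\ge0$, we get
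\[
s\ge\frac4{5d}\cdot\frac1{55}\cdot\frac{4\delta}{5(1+\delta)}\ge\frac1{86\,d\,(1+1/\delta)},
\]
which is again enough.
\end{proof}

It remains to carry out the comparison.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $q=1/\alpha$ and write $p=(1+\eps)q$, so that $\eps\ge0$. Fix a set $A$ that contains both endpoints of $e$ and has $|A|<\beta n$. Call $A$ \emph{connected} if the kept edges inside $A$ connect it. We have $K=A$ exactly when $A$ is connected and all of $\partial A$ is deleted. These two events involve disjoint sets of edges, so
\begin{equation}\label{eq:factor}
\Pr\nolimits_x[K=A]=\Pr\nolimits_x[A\text{ is connected}]\cdot(1-x)^{|\partial A\setminus B|}.
\end{equation}
We compare each factor at $x=p$ and at $x=q$.

\emph{The inside.} Take a sample from $\Pr_p$, and retain each of its edges other than $e$ independently with probability $1/(1+\eps)$, always retaining $e$. The result is a sample from $\Pr_q$. If $A$ is connected in the first sample, then it has a spanning tree there that contains $e$. The other $|A|-2$ edges of this tree are all retained with probability $(1+\eps)^{-(|A|-2)}$, in which case $A$ stays connected. As $1+\eps\le\exp(\eps)$, it follows that
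\begin{equation}\label{eq:inside}
\Pr\nolimits_p[A\text{ is connected}]\le\exp\bigl(\eps(|A|-2)\bigr)\Pr\nolimits_q[A\text{ is connected}].
\end{equation}

\emph{The boundary.} We have $\frac{1-p}{1-q}\le1-(p-q)\le\exp(-\eps/\alpha)$, and expansion gives $|\partial A\setminus B|\ge\alpha|A|-|B|$. Therefore
\begin{equation}\label{eq:boundary}
(1-p)^{|\partial A\setminus B|}\le\exp\bigl(-\eps(|A|-|B|/\alpha)\bigr)\,(1-q)^{|\partial A\setminus B|}.
\end{equation}

Multiply \eqref{eq:inside} by \eqref{eq:boundary}. The terms $\eps|A|$ cancel, and \eqref{eq:factor} gives
\[
\Pr\nolimits_p[K=A]\le\exp\bigl(-\eps(2-|B|/\alpha)\bigr)\Pr\nolimits_q[K=A].
\]
Now sum over $A$. The probabilities on the right add up to at most $1$, and $\eps(2-|B|/\alpha)=(p-1/\alpha)(2\alpha-|B|)$.
\end{proof}

\begin{remark}[The giant component theorem of~\cite{SW}]
Take $B=\emptyset$ and $p\ge(1+\eps)/\alpha$ with $0<\eps\le1/2$. By Theorem~\ref{thm:large}, any given edge is kept in $G(p)$ and lies in a component of size at least $\beta n$ with probability at least $p(1-\exp(-2\eps))\ge p\eps$. The main technical theorem of~\cite{SW} is the bound $p\eps/8$ for $\eps<1/3$, under the same expansion assumption.
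\end{remark}

\section{Conclusion}

The theorem of Spang and Wootters follows from comparing the law of one component at two sampling probabilities. We end with two questions.
\begin{enumerate}
\item Theorem~\ref{thm:main}(b) pays a factor $1/\delta$ as $\alpha$ approaches $d/2$. Can some other family of connected tests avoid it?
\item The comparison uses expansion only for the set $A$ under consideration. Can it be adapted to graphs whose expansion decays with the size of the set, such as the hypercubes asked about in~\cite{SW}?
\end{enumerate}

\end{document}
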